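\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\divergence}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\conf}{\mathfrak{c}}
\newcommand{\D}{\mathcal{D}}

\title[Eigenmaps in perturbed conformal classes]
{A short construction of extremal metrics in perturbed conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matthiesen's theorem on the existence of eigenmaps, and hence of
extremal metrics for Laplace eigenvalues, in perturbed conformal classes.
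It uses the implicit function theorem, linear elliptic theory and integration by parts.
No existence, regularity or uniqueness theory for weakly $n$-harmonic maps is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n \geq 3$.
Each Riemannian metric $g$ on $M$ has a Laplacian $\Delta_g=-\divergence_g\nabla$, with eigenvalues
\[
0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\dots
\]
counted with multiplicity.
We write $[g]$ for the conformal class of $g$, and $\mathcal C$ for the set of all conformal classes.
As a quotient of the space of smooth unit volume metrics, $\mathcal C$ inherits a topology from the
$C^\infty$-topology.

The metrics that are extremal for some $\lambda_k$ within their conformal class are described by
\emph{eigenmaps}.
These are the smooth maps $u\colon (M,g)\to S^\ell\subset\IR^{\ell+1}$ with $\Delta_g u=\lambda u$
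for a constant $\lambda$.
Equivalently, $u$ is harmonic and $|du|^2=\lambda$ is constant.
A generic metric has simple spectrum, so eigenmaps are usually destroyed by a perturbation of the metric.
Matthiesen showed that in two situations a conformal change restores them.

\begin{theorem}[Matthiesen \cite{Matthiesen}] \label{main}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $(M,g)$ has a non-constant eigenmap to $S^\ell$ with $\ell=1$.
\item[(ii)] $(M,g)$ is the Riemannian product of a closed manifold $(N,g_N)$ and the unit round
sphere $S^\ell$, $\ell\geq1$.
\end{itemize}
Then every conformal class in some neighbourhood $U\subset\mathcal C$ of $[g]$ contains a smooth
metric which has a non-constant eigenmap to $S^\ell$.
\end{theorem}

\begin{cor}[\cite{Matthiesen}] \label{crit}
Every $c\in U$ contains a metric which is extremal in $c$ for some $\lambda_k$, $k \geq 1$.
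\end{cor}

We keep the starting point of \cite{Matthiesen}: a smooth $n$-harmonic map
$w\colon(M,h)\to S^\ell$ with nowhere vanishing differential is an eigenmap for the metric $|dw|_h^2\,h$.
In \cite{Matthiesen} such maps are found by minimizing the $n$-energy.
This requires White's existence theorem for Sobolev maps of prescribed homotopy type,
the invariance of that type under local modifications,
and uniform $C^{1,\alpha}$-estimates for minimizers of a degenerate problem.
Zeros of $dw$ are then excluded by compactness and two global uniqueness theorems, one for each case.
The general existence theory developed since then does not give Theorem~\ref{main}.
For instance, Vinokurov \cite{Vinokurov} maximizes $\lambda_1$ in every conformal class by a tensor
$|dw|_h^2\,h$, but $w$ is only known to be $C^{1,\alpha}$, zeros of $dw$ are not excluded,
and the dimension of the target sphere is not prescribed.

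Our proof stays near the given eigenmap, where the equation is not degenerate and the condition
$dw\neq0$ is automatic. It has two steps.
First, the quadratic form of the linearized equation is a sum of squares, and vanishes only on
infinitesimal rotations of $S^\ell$.
Second, the implicit function theorem solves the equation up to an error $Aw$ with $A$ skew-symmetric,
and testing with $Aw$ shows that the error is zero.
The argument applies to all metrics that are $C^2$-close to $g$.

Both steps have precedents.
Eells and Lemaire \cite{EL} deformed harmonic maps by the implicit function theorem,
and Bettiol, Piccione and Siciliano \cite[Theorem~B]{BPS} did so when all Jacobi fields come from
Killing fields of the target.
The way we remove the error term is taken from the theory of constant mean curvature hypersurfaces;
see \cite[Sections~1 and~2]{BPS}, where it is traced back to Kapouleas.
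Di Matteo and Lamm \cite{DL} use the implicit function theorem for $n$-harmonic spheres under changes of
the target metric.
Our sum of squares is a variant of the classical computation, by the Bochner--Yano formula,
of the second variation of the energy at the identity map, for which see Smith \cite{Smith}.
We do not use any theorem from these papers.

\begin{rem} \label{point}
The proof of (ii) in \cite{Matthiesen} tacitly assumes $\dim N\geq1$.
It uses that the projection to $S^\ell$ is the only minimizer up to rotations.
This fails when $N$ is a point, since all M\"obius transformations of $S^n$ have the same $n$-energy.
Section~\ref{proofs} proves (i), and (ii) for $\dim N\geq1$, that is, all cases proved in
\cite{Matthiesen}.
The statement remains true when $N$ is a point.
We supply the additional argument in Appendix~\ref{sphere}, on which nothing else depends.
\end{rem}

Section~\ref{tools} states the results we quote and sets up the equation.
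The theorem and its corollary are proved in Section~\ref{proofs}.

\section{Preliminaries} \label{tools}

\subsection{Extremal metrics}

A metric $h$ is \emph{extremal} for $\lambda_k$ in $[h]$ if, along every analytic family
$h_t\in[h]$ of constant volume with $h_0=h$, the product of the two one-sided derivatives of
$\lambda_k(h_t)$ at $t=0$ is non-positive.
The following criterion is used only for Corollary~\ref{crit}.

\begin{theorem}[{El Soufi--Ilias \cite[Theorem 4.1]{EI}}] \label{extremal}
If $\lambda_{k-1}(h)<\lambda_k(h)$ and $(M,h)$ has an eigenmap with eigenvalue $\lambda_k(h)$,
then $h$ is extremal for $\lambda_k$ in $[h]$.
\end{theorem}

\subsection{Background on linear elliptic systems}

Fix $\alpha\in(0,1)$.
We use two textbook facts, see \cite[Chapter~6]{Morrey} and \cite[Appendix]{Besse}.
\begin{itemize}
\item[(S)] \emph{Schauder regularity.}
Let $w\in C^{2,\alpha}$ solve a system $a^{ij}\partial_i\partial_jw=b$ on an open subset of $\IR^n$,
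where the matrix $a^{ij}\xi_i\xi_j$ is positive definite for $\xi\neq0$.
If $a^{ij},b\in C^{r,\alpha}$, then $w\in C^{r+2,\alpha}_{loc}$, with the corresponding interior estimate.
\item[(F)] \emph{Fredholm alternative.}
Let $L$ be a formally self-adjoint elliptic operator of second order with smooth coefficients
on a vector bundle over $M$.
Then $\ker L$ is a finite-dimensional space of smooth sections, and
$C^{0,\alpha}=L(C^{2,\alpha})\oplus\ker L$.
\end{itemize}

\subsection{The $n$-harmonic map equation}

Let $h$ be a metric, and let $w\colon M\to S^\ell$ be a $C^2$-map with $dw\neq0$ everywhere.
Put $h_w=|dw|_h^2\,h$ and
\begin{equation} \label{tau}
\tau_h(w):=\Delta_{h_w}w-w=-|dw|_h^{-n}\divergence_h\bigl(|dw|_h^{n-2}\nabla w\bigr)-w .
\end{equation}
The equation $\tau_h(w)=0$ is the $n$-harmonic map equation.
By definition, a smooth solution is a non-constant eigenmap for the metric $h_w\in[h]$.

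Integration by parts gives, for all $z\in C^1(M,\IR^{\ell+1})$,
\begin{equation} \label{weak}
\int_M\langle\tau_h(w),z\rangle\,dV_{h_w}
=\int_M\Bigl(|dw|_h^{n-2}\langle dw,dz\rangle_h-|dw|_h^n\langle w,z\rangle\Bigr)dV_h .
\end{equation}
Let $\so(\ell+1)$ be the space of skew-symmetric matrices.
Whether or not $w$ is a solution, we have
\begin{equation} \label{identities}
\langle\tau_h(w),w\rangle=0,
\qquad
\int_M\langle\tau_h(w),Aw\rangle\,dV_{h_w}=0\quad\text{for } A\in\so(\ell+1).
\end{equation}
The first identity follows from \eqref{tau} and $\langle\nabla w,w\rangle=0$.
The second is \eqref{weak} with $z=Aw$, because $\langle dw,A\,dw\rangle_h=\langle w,Aw\rangle=0$.

\section{Proofs} \label{proofs}

\subsection{Smoothness of solutions}

In local coordinates,
\[
\tau_h(w)=-a^{ij}(x,dw)\,\partial_i\partial_jw+b(x,w,dw).
\]
For smooth $h$ the coefficients are smooth functions of their arguments where $dw\neq0$.
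For a covector $\xi\neq0$ and $\eta\in\IR^{\ell+1}\setminus\{0\}$, we read off from \eqref{tau} that
\begin{equation} \label{symbol}
\langle a^{ij}\xi_i\xi_j\,\eta,\eta\rangle
=\frac{|\xi|^2|\eta|^2}{|dw|^2}+(n-2)\frac{\langle dw(\xi^\sharp),\eta\rangle^2}{|dw|^4}>0 .
\end{equation}

\begin{lemma} \label{smooth}
If $h$ is smooth and $w\in C^{2,\alpha}(M,S^\ell)$ has $dw\neq0$ everywhere and $\tau_h(w)=0$,
then $w$ is smooth.
\end{lemma}

\begin{proof}
If $w\in C^{r+1,\alpha}$ with $r\geq1$, then $a^{ij}(x,dw)$ and $b(x,w,dw)$ are of class
$C^{r,\alpha}$. Hence $w\in C^{r+2,\alpha}$ by (S).
\end{proof}

\subsection{Proofs of the theorem and the corollary}

Let $u\colon(M,g)\to S^\ell$ be an eigenmap with $|du|^2=\lambda>0$, so that $\tau_g(u)=0$.
Let $u^\perp\subset M\times\IR^{\ell+1}$ be the bundle of vectors orthogonal to $u$,
and let $P$ be the orthogonal projection onto it.
For a section $v$ of $u^\perp$ put
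\[
u_v=\frac{u+v}{|u+v|},
\qquad
Lv=P\,\frac{d}{dt}\Big|_{t=0}\tau_g(u_{tv}).
\]
In \eqref{weak} take $h=g$, $w=u_{tv}$ and a fixed section $z$ of $u^\perp$,
and differentiate at $t=0$.
Using $\tau_g(u)=0$ and $\langle u,z\rangle=0$, and dividing by $\lambda^{(n-2)/2}$, we get
$\lambda\int_M\langle Lv,z\rangle\,dV_g=Q(v,z)$, where
\begin{equation} \label{Q}
Q(v,z)=\int_M\Bigl(\langle dv,dz\rangle-\lambda\langle v,z\rangle
+\frac{n-2}{\lambda}\langle du,dv\rangle\langle du,dz\rangle\Bigr)dV_g .
\end{equation}
Thus $L$ is formally self-adjoint. It is elliptic by \eqref{symbol}.

\begin{lemma} \label{kernel}
Let $u$ be a non-constant eigenmap to $S^1$, or the projection $N\times S^\ell\to S^\ell$
with $\dim N\geq1$.
Then every $v\in\ker L$ is of the form $Au$ with $A\in\so(\ell+1)$.
\end{lemma}

\begin{proof}
In the first case write $v=fJu$, where $J\in\so(2)$ is the rotation by $\pi/2$.
Then $|dv|^2=|df|^2+\lambda f^2$, so $0=Q(v,v)\geq\int_M|df|^2\,dV_g$, and $f$ is constant.

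In the second case $u$ is an eigenmap with $\lambda=\ell$, and a section $v$ of $u^\perp$ is a family of
vector fields on $S^\ell$ parametrized by $N$.
Let $d^N$ be the derivative along $N$, and let $\nabla$ and $\divergence$ refer to $S^\ell$.
For $e$ tangent to $S^\ell$ we have $dv(e)=\nabla_ev-\langle v,e\rangle u$. Hence
\begin{equation} \label{gauss}
|dv|^2=|d^Nv|^2+|\nabla v|^2+|v|^2,
\qquad
\langle du,dv\rangle=\divergence v .
\end{equation}
In an orthonormal frame of $S^\ell$, let
$(\D v)_{ij}=\nabla_iv_j+\nabla_jv_i-\frac2\ell(\divergence v)\delta_{ij}$, so that
\[
\tfrac12|\D v|^2=|\nabla v|^2+\nabla_iv_j\nabla_jv_i-\tfrac2\ell(\divergence v)^2 .
\]
The Ricci curvature of $S^\ell$ is $\ell-1$, so two integrations by parts give
\[
\int_{S^\ell}\nabla_iv_j\nabla_jv_i=\int_{S^\ell}\bigl((\divergence v)^2-(\ell-1)|v|^2\bigr).
\]
Inserting the last three displays into \eqref{Q}, we obtain
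\begin{equation} \label{squares}
Q(v,v)=\int_M\Bigl(|d^Nv|^2+\frac12|\D v|^2+\frac{n-\ell}{\ell}(\divergence v)^2\Bigr)dV_g .
\end{equation}
Here $n-\ell=\dim N>0$, so all three terms vanish when $Lv=0$.
Then $v$ is a Killing field of $S^\ell$ which does not depend on the point of $N$.
This means that $v=Au$ with $A\in\so(\ell+1)$.
\end{proof}

\begin{prop} \label{persist}
Let $u\colon(M,g)\to S^\ell$ be a non-constant eigenmap with
$\ker L\subset\{Au : A\in\so(\ell+1)\}$.
Then for every smooth metric $h$ sufficiently $C^2$-close to $g$ there is a smooth map
$w\colon M\to S^\ell$ with $dw\neq0$ everywhere and $\tau_h(w)=0$.
\end{prop}

\begin{proof}
For a $C^2$-metric $h$ near $g$, a small section $v\in C^{2,\alpha}(u^\perp)$ and $A\in\so(\ell+1)$, put
\[
\Phi(h,v,A)=P\bigl(\tau_h(u_v)-Au_v\bigr)\in C^{0,\alpha}(u^\perp).
\]
Since $v$ is small, $du_v$ has no zeros.
So $\Phi$ is given pointwise by a smooth function of $A$, the $1$-jet of $h$ and the $2$-jet of $v$,
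and is therefore a smooth map of Banach spaces.
It vanishes at $(g,0,0)$, where its derivative in the last two variables is
\[
(v,A)\mapsto Lv-Au .
\]
By (F) and the assumption, this linear map is onto and has finite-dimensional kernel.
We apply the implicit function theorem on a closed complement of the kernel.
For every $h$ near $g$ it yields a small pair $(v,A)$ with $\Phi(h,v,A)=0$.

Let $w=u_v$. At each point, $\tau_h(w)-Aw$ is a multiple of $u$, and it is orthogonal to $w$ by the first
identity in \eqref{identities}.
As $\langle u,w\rangle>0$, it follows that $\tau_h(w)=Aw$.
The second identity in \eqref{identities} now reads
\[
\int_M|\tau_h(w)|^2\,dV_{h_w}=0 .
\]
Hence $\tau_h(w)=0$, and $w$ is smooth by Lemma~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i), and of (ii) for $\dim N\geq1$]
By Lemma~\ref{kernel}, Proposition~\ref{persist} applies to all $h$ in an open neighbourhood
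$\mathcal W$ of $g$ in the space of smooth metrics.
The map $w$ it provides is a non-constant eigenmap for the smooth metric $h_w\in[h]$,
and remains one when $h_w$ is scaled to unit volume.
The set $U=\{[h]:h\in\mathcal W\}$ is open in $\mathcal C$, because the metrics representing its elements
form the open set $\bigcup_f f\mathcal W$, where $f$ runs over the positive smooth functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
Apply Theorem~\ref{extremal} with the smallest $k$ for which $\lambda_k$ is the eigenvalue of the
eigenmap given by Theorem~\ref{main}.
\end{proof}

\appendix

\section{The case where $N$ is a point} \label{sphere}

We now treat the additional case mentioned in Remark~\ref{point}.
Let $(M,g)$ be the round sphere $S^n$ and let $u=\id$.
By \eqref{squares}, $\ker L=\ker\D$ is the Lie algebra $\conf$ of the M\"obius group $G$,
on which we fix a norm $|\cdot|$.
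The error term is no longer forced to vanish, and we remove it by maximizing the $n$-energy
$E_h(w)=\int_M|dw|_h^n\,dV_h$ over a family of approximate solutions parametrized by $G$.
This is a finite-dimensional reduction of the kind described in \cite{AM}.
For a related free boundary problem on almost round balls, solved by min-max, see \cite{MMR}.

Both $E_h$ and $\tau_h$ depend only on $[h]$.
Each conformal class contains exactly one metric $g+\sigma$ with $\operatorname{tr}_g\sigma=0$,
and $\sigma$ always denotes a trace-free symmetric tensor.
For $\phi\in G$ with $\phi^*g=\rho^2g$, $\rho>0$, put
\[
\sigma^\phi=\rho^{-2}\phi^*\sigma,\qquad \Lambda(\phi)=\max\rho .
\]
Then $[g+\sigma^\phi]=\phi^*[g+\sigma]$.
Up to isometries on both sides, $\phi$ is the dilation $x\mapsto x/\Lambda(\phi)$ in stereographic
coordinates. In particular $\Lambda\colon G\to[1,\infty)$ is proper.
Let $\Pi$ be the $L^2$-orthogonal projection onto the orthogonal complement of the image of $\D$.
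All constants below depend only on $n$ and $\alpha$.

\begin{lemma} \label{dilation}
For $\phi\in G$, $\Lambda=\Lambda(\phi)$ and $j\leq3$ we have
\[
\|\sigma^\phi\|_{C^j}\leq C\Lambda^j\|\sigma\|_{C^j},
\qquad
\|\Pi\sigma^\phi\|_{L^2}\leq C\Lambda^{-1}\|\sigma\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We may assume $\phi(x)=x/\Lambda$.
Regard $\sigma$ as a field of endomorphisms by means of $g$.
Let $S(x)$ be its matrix in the chart $x$, and $\tilde S(y)$ its matrix in the chart $y=x/|x|^2$.
In these charts the conformal factor of $g$, the Christoffel symbols and their derivatives are bounded.
So the derivatives of $S$ and $\tilde S$ up to order $j$ are bounded by $C\|\sigma\|_{C^j}$ on all of $\IR^n$.
The matrices of $\sigma^\phi$ are $S(x/\Lambda)$ and $\tilde S(\Lambda y)$.
Using them on $|x|\leq1$ and $|y|\leq1$ gives the first estimate.

The constant matrix $S(0)$ represents $\D Y$ for the vector field $Y(x)=\frac12S(0)x$.
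This field is homogeneous of degree one in the chart $y$ as well.
So it is Lipschitz on $S^n$, hence a $W^{1,2}$-limit of smooth fields, and $\Pi\D Y=0$. Therefore
\[
\|\Pi\sigma^\phi\|_{L^2}^2\leq\int_{\IR^n}|S(x/\Lambda)-S(0)|^2\,dV_g
\leq\frac{C\|\sigma\|_{C^1}^2}{\Lambda^2}\int_{\IR^n}\frac{|x|^2\,dx}{(1+|x|^2)^n},
\]
and the last integral is finite since $n\geq3$.
\end{proof}

Repeat the proof of Proposition~\ref{persist} with $X\circ u_v$, $X\in\conf$, in place of $Au_v$,
and with $v$ restricted to be $L^2$-orthogonal to $\conf$.
The derivative $(v,X)\mapsto Lv-X$ is an isomorphism by (F).
So for $\sigma$ small in $C^2$ there is a unique small pair $(v_\sigma,X_\sigma)$,
depending smoothly on $\sigma$ and vanishing for $\sigma=0$, such that $w_\sigma=u_{v_\sigma}$ solves
\begin{equation} \label{reduced}
\tau_{g+\sigma}(w_\sigma)=X_\sigma\circ w_\sigma .
\end{equation}
By \eqref{weak}, the derivative of $E_{g+\sigma}$ along a sphere-valued variation of $w_\sigma$ with
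velocity $z$ is
\begin{equation} \label{variation}
n\int_M\langle X_\sigma\circ w_\sigma,z\rangle\,|dw_\sigma|_{g+\sigma}^n\,dV_{g+\sigma}.
\end{equation}
Put $F(\sigma,v)=E_{g+\sigma}(u_v)-E_g(u)$, $R(\sigma)=F(\sigma,v_\sigma)$ and $\kappa=n^{n/2}/4$.

\begin{lemma} \label{expansion}
For small $\sigma$ and $v$ we have
\begin{align}
F(\sigma,v)&=\kappa\|\sigma-\D v\|_{L^2}^2+O\bigl(\|\sigma\|_{C^0}^3+\|v\|_{C^1}^3\bigr), \label{F}\\
R(\sigma)&=\kappa\|\Pi\sigma\|_{L^2}^2+O\bigl(\|\sigma\|_{C^2}^3\bigr). \label{R}
\end{align}
\end{lemma}

\begin{proof}
Let $1+a_1,\dots,1+a_n$ be the eigenvalues of $u_v^*g$ with respect to $g+\sigma$,
and let $\bar a$ be the mean of the $a_i$.
Since $u_v$ is a diffeomorphism, its Jacobian integrates to the volume of $S^n$. Thus
\[
F(\sigma,v)=n^{n/2}\int_M\Bigl((1+\bar a)^{n/2}-\prod_i(1+a_i)^{1/2}\Bigr)dV_{g+\sigma}.
\]
The integrand is $\frac14\sum_i(a_i-\bar a)^2+O(|a|^3)$.
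To first order, the trace-free part of $u_v^*g-(g+\sigma)$ is $\D v-\sigma$. This proves \eqref{F}.

Write $v_\sigma=v'+O(\|\sigma\|_{C^2}^2)$ with $v'$ linear in $\sigma$.
Let $z$ be a smooth vector field $L^2$-orthogonal to $\conf$.
Since $X_{t\sigma}=O(t)$, formula \eqref{variation} gives
\[
\partial_vF(t\sigma,v_{t\sigma})[z]=n^{1+n/2}\int_M\langle X_{t\sigma},z\rangle\,dV_g+O(t^2)=O(t^2).
\]
On the other hand, $F$ is smooth and \eqref{F} is its Taylor expansion.
So the left side equals $-2\kappa t\langle\sigma-\D v',\D z\rangle_{L^2}+O(t^2)$.
Hence $\sigma-\D v'$ is orthogonal to $\D z$. The same holds trivially for $z\in\conf$.
Therefore $\sigma-\D v'=\Pi\sigma$, and \eqref{R} follows from \eqref{F}.
\end{proof}

\begin{lemma} \label{critical}
Let $\sigma$ be smooth and sufficiently small in $C^3$.
If $\phi\mapsto R(\sigma^\phi)$ has a local maximum at $\id\in G$, then $X_\sigma=0$.
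\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X=X_\sigma$, and let $\sigma_t=\sigma^{\phi_t}$.
The $t$-derivative of $\sigma_t$ at $0$ has $C^2$-norm at most $C|X|\,\|\sigma\|_{C^3}$.
So the variation $w_{\sigma_t}\circ\phi_t^{-1}$ of $w_\sigma$ has velocity
\[
z=-dw_\sigma(X)+O\bigl(|X|\,\|\sigma\|_{C^3}\bigr)=-X\circ w_\sigma+O\bigl(|X|\,\|\sigma\|_{C^3}\bigr).
\]
By conformal invariance, $E_{g+\sigma}(w_{\sigma_t}\circ\phi_t^{-1})=R(\sigma_t)+E_g(u)$.
Hence \eqref{variation} vanishes for this $z$.
This gives $|X|^2\leq C|X|^2\|\sigma\|_{C^3}$, and so $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii) when $N$ is a point]
Let $m=20(n+3)$. The embedding $W^{n+3,2}\subset C^3$ and interpolation between $L^2$ and $W^{m,2}$ give
\begin{equation} \label{interpolation}
\|\sigma\|_{C^3}\leq C\|\sigma\|_{L^2}^{0.95}\,\|\sigma\|_{C^m}^{0.05}.
\end{equation}
The classes $[g+\sigma_0]$ with $\sigma_0$ smooth and $\|\sigma_0\|_{C^{m+1}}<\eps$ form a neighbourhood
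of $[g]$. Take such a class, with $\eps$ small.
The bootstrap in Lemma~\ref{smooth}, applied to \eqref{reduced} with the estimates in (S),
shows that $w_{\sigma_0}$ is smooth and $\|w_{\sigma_0}\|_{C^{m+1}}\leq C$.
It is a diffeomorphism, being $C^2$-close to the identity.

The assertion is invariant under diffeomorphisms, so we may replace $[g+\sigma_0]$ by its push-forward
$[g+\sigma]$ under $w_{\sigma_0}$.
Then $\|\sigma\|_{C^m}\leq C$ and $\delta:=\|\sigma\|_{L^2}\leq C\eps$.
If $\delta=0$, the identity is the required eigenmap, so assume $\delta>0$.
By \eqref{interpolation}, $\|\sigma\|_{C^3}\leq C\delta^{0.95}$.
Pushing \eqref{reduced} forward gives $\tau_{g+\sigma}(\id)=X_{\sigma_0}$, so $v_\sigma=0$ by uniqueness.
Now \eqref{F} yields
\[
R(\sigma)\geq\kappa\delta^2-C\delta^{2.85}.
\]

Consider the compact set $B=\{\phi\in G:\Lambda(\phi)\leq\delta^{-0.1}\}$.
For $\phi\in B$, Lemma~\ref{dilation} gives $\|\sigma^\phi\|_{C^2}\leq C\delta^{0.75}$ and
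$\|\sigma^\phi\|_{C^3}\leq C\delta^{0.65}$.
In particular $R(\sigma^\phi)$ is defined and continuous on $B$.
Where $\Lambda(\phi)=\delta^{-0.1}$, the same lemma gives $\|\Pi\sigma^\phi\|_{L^2}\leq C\delta^{1.05}$,
so by \eqref{R}
\[
R(\sigma^\phi)\leq C\delta^{2.1}+C\delta^{2.25}<R(\sigma),
\]
provided $\eps$ is small.
The maximum over $B$ is therefore attained at an interior point $\phi$.
Lemma~\ref{critical}, applied to $\sigma^\phi$, shows that $\tau_{g+\sigma^\phi}(w_{\sigma^\phi})=0$.
By Lemma~\ref{smooth}, the class $\phi^*[g+\sigma]$ contains a smooth metric with a non-constant eigenmap
to $S^n$. Hence so does $[g+\sigma]$.
\end{proof}

\end{document}
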